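\documentclass[a4paper]{amsart}
\usepackage{eucal,latexsym}

\DeclareMathOperator\id{id}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\GK{GKdim}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\SL{SL}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\de{{\rm d}}
\newcommand\e{\varepsilon}
\newcommand\ox{\otimes}
\newcommand\ol{\overline}
\newcommand\op{^{\rm op}}
\newcommand\dC{{\mathbf C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace*{1.6cm}

\begin{center}
POINCAR\'E DUALITY ON QUANTUM HOMOGENEOUS SPACES \\[1.4cm]
\parbox[t]{9.6cm}
{Abstract. Let $\cA$ be a finitely generated noetherian Hopf algebra which is
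Auslander--Gorenstein and Cohen--Macaulay, and let $\cB$ be a left coideal
subalgebra over which $\cA$ is faithfully flat on both sides. We prove that
$\cB$ is Artin--Schelter Gorenstein of dimension
$\GK\cA-\GK(\cA/\cB^+\!\cA)$. If $\cA$ has finite global dimension and the
coalgebra $\cA/\cB^+\!\cA$ is cosemisimple, then $\cB$ is homologically
smooth and satisfies Poincar\'e duality in Hochschild (co)homology. For
cosemisimple $\cA$ the condition on the coalgebra is also necessary. For
transcendental $q$ this covers all compact quantum homogeneous spaces of
$\cO_q(G)$. Quantum symmetric spaces and quantum flag manifolds have their
classical dimension, and the latter are twisted Calabi--Yau. Moreover, the
left and the right dimension of a covariant first order differential calculus
over $\cB$ are equal and do not depend on the classical point.} \\[1.2cm]
\mbox{}
\end{center}

\section{\rm PRELIMINARIES}

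We work over $\dC$. Throughout, $\cA$ is a Hopf algebra with comultiplication
$\Delta$, counit $\e$ and bijective antipode $S$. It is assumed to be finitely
generated, left and right noetherian and of finite Gelfand--Kirillov
dimension. We fix a finite dimensional generating subcoalgebra $\cA_1\ni1$ and
put $\cA_n=(\cA_1)^n$. By $\cB$ we denote a subalgebra with
$\Delta(\cB)\subseteq\cA\ox\cB$, and we put $\cB^+=\cB\cap\ker\e$ and
$\cB_n=\cB\cap\cA_n$. Since the growth is polynomially bounded,
\begin{equation}
\label{growth}
\liminf_{n\to\infty}\frac{\dim\cA_{n+c}}{\dim\cA_n}
=\liminf_{n\to\infty}\frac{\dim\cB_{n+c}}{\dim\cB_n}=1
\qquad\mbox{for every }c\geq0.
\end{equation}

Comodules are left comodules, with coaction $m\mapsto m_{(1)}\ox m_{(2)}$. A
left Hopf module is a left $\cB$-module and $\cA$-comodule $N$ such that the
action $\cB\ox N\to N$ is colinear. Right Hopf modules and Hopf bimodules are
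defined in the same way. A left Hopf module is the directed union of its Hopf
submodules $\cB V$, where $V$ runs through the finite dimensional subcomodules,
and $\cB V$ is a quotient of the Hopf module $\cB\ox V$. We write
\[
\ol N=N/\cB^+N,\qquad
\Xi:N\to\cA\ox\ol N:m\mapsto m_{(1)}\ox\ol{m_{(2)}} .
\]
For every right $\cA$-module $Z$ there is a natural isomorphism
\begin{equation}
\label{triv}
Z\ox_\cB N\to Z\ox\ol N:z\ox m\mapsto z\,m_{(1)}\ox\ol{m_{(2)}},
\end{equation}
with inverse $z\ox\ol m\mapsto z\,S(m_{(1)})\ox m_{(2)}$. The space
$\ol\cA=\cA/\cB^+\!\cA$ is a coalgebra and a right $\cA$-module, and
$\ol\cA_n$ denotes the image of $\cA_n$ in it.

We call $\cB$ a quantum homogeneous space if $\cA$ is faithfully flat as a
left and as a right $\cB$-module. In this case $\cB$ is noetherian, and every
right $\cB$-module $M$ embeds in $M\ox_\cB\cA$. By (\ref{triv}) with $Z=\cA$,
the functor $N\mapsto\ol N$ is exact and faithful. Hence $N$ is finitely
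generated exactly if $\dim\ol N<\infty$. More precisely, the following holds
for arbitrary Hopf algebras, see \cite{T} Theorem 1 and, for our choice of
sides, \cite{Her}.

\smallskip\noindent
Theorem (Takeuchi). If $\cA$ is faithfully flat as a right $\cB$-module, then
$N\mapsto\ol N$ is an equivalence from the left Hopf modules to the
$\ol\cA$-comodules, and $\Xi$ maps $N$ bijectively onto the cotensor product
$\cA\,\Box_{\ol\cA}\,\ol N$. \qed

\smallskip
Passing to the opposite multiplication exchanges left and right in all our
statements. It replaces $\ol\cA$ by $\cA/\cA\cB^+$, and these coalgebras are
antiisomorphic, since $S(\cB^+\!\cA)=\cA\cB^+$, see \cite{Sk} (1.7). We call a
quantum homogeneous space reductive if $\ol\cA$ is cosemisimple.

The grade $j(M)$ of a module over a noetherian algebra $R$ is the least $i$
with $\Ext^i_R(M,R)\neq0$. The following conditions refer to all finitely
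generated left and right modules $M\neq0$. The algebra $R$ is
Auslander--Gorenstein if it has finite injective dimension on both sides and
every submodule of $\Ext^i_R(M,R)$ has grade at least $i$. It is Auslander
regular if, in addition, its global dimension is finite. It is Cohen--Macaulay
if $j(M)+\GK M=\GK R$.

The algebra $\cB$ is Artin--Schelter Gorenstein of dimension $d$ if, on both
sides, its injective dimension is $d$ and
$\dim\Ext^i_\cB(\dC,\cB)=\delta_{id}$. Here $\cB$ acts on $\dC$ by $\e$. It is
homologically smooth if it has a finite resolution by finitely generated
projective modules over $\cB^e=\cB\ox\cB\op$. It is twisted Calabi--Yau of
dimension $d$ if, in addition, $\Ext^i_{\cB^e}(\cB,\cB^e)$ vanishes for
$i\neq d$ and is the bimodule $\cB$, twisted by an automorphism, for $i=d$.

Hermisson \cite{Her} described the covariant first order differential calculi
on a quantum homogeneous space and defined their dimension at a classical
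point. He found that a generic quantum 2-sphere has no calculus of dimension
2. So one cannot in general rely on differential forms to say that a quantum
homogeneous space is smooth, has the classical dimension and carries a
canonical line bundle. The homological formulation of these properties is the
Poincar\'e duality of Van den Bergh \cite{VdB}. For Hopf algebras it was
obtained by Brown and Zhang \cite{BZ}. Kr\"ahmer \cite{Kr} and Liu and Wu
\cite{LW1} developed the corresponding theory for quantum homogeneous spaces,
with the Artin--Schelter condition on $\cB$ as a hypothesis. We show that
$\cB$ inherits this condition from any Auslander--Gorenstein and
Cohen--Macaulay Hopf algebra $\cA$.

Section \ref{estim} contains estimates for the growth of induced modules and
their consequence for differential calculi. The main results, Theorems
\ref{th2} and \ref{th3}, are proved in Section \ref{dual}. In Section
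\ref{appl} they are applied to the standard quantum groups.

\section{\rm DIMENSION ESTIMATES}
\label{estim}

We need a known characterization of matrix spaces of full noncommutative rank,
see \cite{GGOW} Theorem 1.4 and the references given there.

\smallskip\noindent
Theorem (noncommutative rank). Let $\dim X=\dim Y<\infty$, and let
$\cV\subseteq\Hom(X,Y)$ be a subspace with $\dim\cV(G)\geq\dim G$ for all
subspaces $G\subseteq X$. Then some square matrix with entries in $\cV$ is a
bijection $X^m\to Y^m$, $m\geq1$. \qed

\smallskip
It has the following consequence for arbitrary finite dimensional $X$, $Y$ and
rational $\nu>0$.
\begin{itemize}
\item[$(*)$] If $\dim\cV(G)\geq\nu\dim G$ for all $G\subseteq X$, then some
matrix with entries in $\cV$ is an injection $X^a\to Y^b$ with $a/b=\nu$.
\end{itemize}
Indeed, let $\nu=p/p'$. If $G\subseteq X^p$ and $G_0$ is the sum of its
coordinate projections, then the images of $G$ under the matrices
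$X^p\to Y^{p'}$ over $\cV$ span $\cV(G_0)^{p'}$. This space has dimension at
least $p\dim G_0\geq\dim G$. Now add to $X^p$ a summand of dimension
$p'\dim Y-p\dim X$ on which all linear maps are allowed, apply the theorem and
restrict.

Let $U',U\neq0$ be finite dimensional vector spaces and $Z$ a right
$\cA$-module. The elements of $\cA\ox\Hom(U',U)$ map $Z\ox U'$ to $Z\ox U$ by
$(z\ox x)(a\ox t)=z\,a\ox t(x)$. Spaces of the form $\cA\ox U$ are comodules
by $\Delta\ox\id$.

\begin{lemma}
\label{le1}
Let $V\subseteq\cA\ox\Hom(U',U)$ be a finite dimensional subcomodule with
$(\e\ox\id)(V)=\Hom(U',U)$. Then, for every right $\cA$-module $Z$ and every
finite dimensional subspace $G\subseteq Z\ox U'$,
\[
\dim GV\geq\mu\dim G,\qquad\mbox{where }\mu=\dim U/\dim U'.
\]
\end{lemma}

\begin{proof}
We treat the cases $Z=\cA$ (a), $Z$ free (b) and $Z$ arbitrary (c).

\smallskip\noindent
(a) Let $X\neq0$ be a finite dimensional subcomodule of $\cA\ox U'$ containing
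$G$, and let $Y=XV$. The product $X\ox V\to Y$ is colinear. Let $\nu$ be the
minimum of $\dim G'V/\dim G'$ over the subspaces $G'\neq0$ of $X$. We have to
show $\nu\geq\mu$. The identity $v_{(2)}S^{-1}(v_{(1)})=1\ox(\e\ox\id)(v)$
shows that $xV=0$ implies $x=0$, so $\nu>0$. The function
$\dim G'V-\nu\dim G'$ is nonnegative and submodular. Hence there is a largest
subspace $X_1\neq0$ on which it vanishes. Put $Y_1=X_1V$.

We claim that $X_1$ is a subcomodule. The map
$h\ox x\mapsto h\,S(x_{(1)})\ox x_{(2)}$ is an automorphism of the left
$\cA$-module $\cA\ox X$, and likewise for $Y$. Let $N_X$ and $N_Y$ be the
images of $\cA\ox X_1$ and $\cA\ox Y_1$. They are free direct summands of
ranks $\dim X_1$ and $\dim Y_1$. For $v\in V$,
\[
S(x_{(1)})\ox x_{(2)}v
=v_{(1)}\,S\bigl((xv_{(2)})_{(1)}\bigr)\ox(xv_{(2)})_{(2)},
\]
so multiplication of the second factor by $v$ maps $N_X$ into $N_Y$. By $(*)$
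there is an injection $\alpha:X^a\to Y^b$, $a/b=\nu$, whose entries are
multiplications by elements of $V$. Then $\id\ox\alpha:N_X^a\to N_Y^b$ has an
$\cA$-linear left inverse. Both modules are free of the same finite rank and
$\cA$ is noetherian, so this map is bijective.

Let $X_2$, $Y_2$ be the smallest subspaces with $N_X\subseteq\cA\ox X_2$ and
$N_Y\subseteq\cA\ox Y_2$. By what we have shown, $X_2V\subseteq Y_2$ and
$Y_2^b\subseteq\alpha(X_2^a)$. Thus $\dim X_2V\leq\nu\dim X_2$, and therefore
$X_2\subseteq X_1$. This says that $S(x_{(1)})\ox x_{(2)}\in\cA\ox X_1$ for all
$x\in X_1$. As $S$ is bijective, the claim follows.

Being a nonzero subcomodule, $X_1$ has an image of dimension $t$ under
$\e\ox\id$, where $1\leq t\leq\dim U'$. The image of $Y_1$ is then $U$.
Multiplication by $V$ maps the kernel of $\e\ox\id$ in $X_1$ into its kernel in
$Y_1$. Hence $\nu\,(\dim X_1-t)\leq\nu\dim X_1-\dim U$, which gives
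$\nu\geq\mu$.

\smallskip\noindent
(b) We may assume $Z=\cA^m$ and filter it by the submodules $\cA^i$. If $G_i$
are the graded pieces of $G$, then those of $GV$ contain $G_iV$, and (a)
applies.

\smallskip\noindent
(c) The right module $\cA\ox Z$ with
$(a\ox z)\,h=a\,h_{(1)}\ox z\,h_{(2)}$ is free. Choose $c$ such that the
coaction maps $V$ into $\cA_c\ox V$. Then
$(\cA_n\ox G)V\subseteq\cA_{n+c}\ox GV$, so (b) yields
\[
\dim\cA_{n+c}\,\dim GV\geq\mu\dim\cA_n\,\dim G .
\]
The assertion follows from (\ref{growth}).
\end{proof}

The space $X_1$ is the first step of a Harder--Narasimhan filtration, and (c)
is an algebraic form of Fell's absorption principle. Related dimension
estimates for coideals and subcoalgebras appear in \cite{ZZ} and \cite{Ba}.

\begin{lemma}
\label{le2}
Let $\cB$ be any left coideal subalgebra, $N$ a left Hopf module and $Y$ a
finite dimensional subspace of a right $\cA$-module $Z$. \\
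(i) If $V\subseteq N$ is a finite dimensional subcomodule with image $U$ in
$\ol N$, then the image of $Y\ox V$ in $Z\ox_\cB N$ has dimension at least
$\dim Y\dim U$. \\
(ii) Let $Y\cB\subseteq Y$. Then $Y\ox_\cB N\to Z\ox_\cB N$ is injective. If
$N$ is finitely generated, then $\dim(Y\ox_\cB N)=\dim Y\dim\ol N$.
\end{lemma}

\begin{proof}
(i) Under (\ref{triv}) the image is $Y\,\Xi(V)$. Apply Lemma \ref{le1} with
$U'=\dC$.

\smallskip\noindent
(ii) Injectivity is preserved by direct limits, so let $N=(\cB\ox V)/K$ with
$\dim V<\infty$. The image of $K$ in $\ol{\cB\ox V}=V$ has dimension
$\dim V-\dim\ol N$, and it is the image of a finite dimensional subcomodule of
$K$. By (i), applied to $\cB\ox V$, the image of $Y\ox K$ in $Y\ox V$ has
dimension at least $\dim Y\,(\dim V-\dim\ol N)$. Hence
$\dim(Y\ox_\cB N)\leq\dim Y\dim\ol N$. By (i), applied to $N$, the image of
$Y\ox_\cB N$ in $Z\ox_\cB N$ has at least this dimension.
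\end{proof}

\begin{lemma}
\label{le3}
Let $\cB$ be a quantum homogeneous space, $M$ a right $\cB$-module,
$Z=M\ox_\cB\cA$ and $M_0\subseteq M\subseteq Z$ a finite dimensional
subspace. \\
(i) $\dim M_0\cA_n\geq\dim M_0\,\dim\ol\cA_n$. \\
(ii) If $M\neq0$ is finitely generated, then $\GK Z\geq\GK\ol\cA$, and
equality implies $\dim M<\infty$. \\
(iii) If $\cB$ is reductive, then
$\dim M_0\cA_n\leq\dim M_0\cB_{cn}\,\dim\ol\cA_n$ with a constant $c$
depending only on $\cA_1$.
\end{lemma}

\begin{proof}
(i) By flatness, $Z=M\ox_\cB\cA\to Z\ox_\cB\cA\cong Z\ox\ol\cA$ is injective.
It maps $M_0\cA_n$ onto $G=M_0\,\Xi(\cA_n)$. Apply Lemma \ref{le2} (i) with
$N=\cA$ and $V=\cA_n$.

\smallskip\noindent
(ii) Let $M_0$ generate $M$. The inequality follows from (i). Since $\cB$ is
noetherian, there is a subspace $W=\cB_c$ with $\cB^+=(W\cap\ker\e)\,\cB$. It
generates a left coideal subalgebra $\cB'$. If $Y=M_0\cB'$ is infinite
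dimensional, then $\dim M_0W^n\geq n$ for all $n$. Applying (i) to $M_0W^n$ we
get $\dim M_0\cA_{(c+1)n}\geq n\dim\ol\cA_n$, so $\GK Z\geq\GK\ol\cA+1$.

In the case of equality $Y$ is therefore finite dimensional. The Hopf module
$N=\cB/\cB'$ over $\cB'$ satisfies $N=\cB'^+N$. By (\ref{triv}) and Lemma
\ref{le2} (ii), both applied to $\cB'$, we have $Y\ox_{\cB'}N=0$. Thus
$Y\to Y\ox_{\cB'}\cB$ is surjective, and $M=Y\cB=Y$.

\smallskip\noindent
(iii) Let $\sigma:\ol\cA_n\to\cA_n$ be an $\ol\cA$-colinear section of the
projection. Choose a basis $a_i$ of $\cA_n$ and write
$\Delta(a_i)=\sum_jc_{ij}\ox a_j$ and $\sigma=\sum_ia_i\,\sigma_i$. The
elements $\xi_j=\sum_iS(c_{ij})\ox\sigma_i$ span a subcomodule $V$ of
$\cA\ox\ol\cA_n^{\,*}$, and $(\e\ox\id)(V)=\ol\cA_n^{\,*}$ because $\sigma$ is
injective.

For $a\in\cA_n$, the element $a_{(1)}\ox\sigma(\ol{a_{(2)}})$ lies in
$\cA\,\Box_{\ol\cA}\,\cA_n=\Xi(\cB\ox\cA_n)$. Its preimage in $\cB\ox\cA_n$ is
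$\sum_j\Xi(a)\xi_j\ox a_j$. Hence
$\Xi(\cA_n)V\subseteq\cB\cap\cA_nS(\cA_n)\subseteq\cB_{cn}$, provided that
$S(\cA_1)\subseteq\cA_{c-1}$. So $GV\subseteq M_0\cB_{cn}$, and Lemma
\ref{le1} with $U'=\ol\cA_n$ and $U=\dC$ gives the assertion.
\end{proof}

A classical point of $\cB$ is an algebra homomorphism $\chi:\cB\to\dC$. The
corresponding module is denoted by $\dC_\chi$. The bimodule $\Gamma$ of a
covariant first order differential calculus $\de:\cB\to\Gamma$ is a Hopf
bimodule. Its left and right dimensions at $\chi$ in the sense of \cite{Her}
are $\dim(\dC_\chi\ox_\cB\Gamma)$ and $\dim(\Gamma\ox_\cB\dC_\chi)$, regarded
as elements of $\{0,1,\ldots,\infty\}$.

\begin{theorem}
\label{th1}
Let $\Gamma$ be a Hopf bimodule over a quantum homogeneous space. Then its
left and right dimensions are equal and independent of the classical point.
\end{theorem}

\begin{proof}
Since $\dC_\chi$ embeds in $\dC_\chi\ox_\cB\cA$, the left dimension at $\chi$
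is $r=\dim\ol\Gamma$. This follows from Lemma \ref{le2} (ii) if $r$ is finite
and from Lemma \ref{le2} (i) otherwise. The same holds on the right. By
symmetry it remains to show that $s\leq r$ whenever $0<r<\infty$ and the
integer $s$ does not exceed the right dimension.

Let $U=\ol\Gamma$, and identify $\Gamma$ with $\Xi(\Gamma)\subseteq\cA\ox U$.
By (\ref{triv}), $\Hom_\cB(\Gamma,\cA)=\cA\ox U^*$, and $\Hom_\cB(\Gamma,\cB)$
is the subspace $\cD=\{\xi\mid\Gamma\xi\subseteq\cB\}$. This is a subcomodule,
because
\[
\xi_{(1)}\ox\gamma\,\xi_{(2)}
=(S(\gamma_{(1)})\ox1)\,\Delta(\gamma_{(2)}\xi)\in\cA\ox\cB
\qquad\mbox{for }\gamma\in\Gamma,\ \xi\in\cD.
\]
As $\Gamma$ is a finitely presented left module and $\cA$ is flat,
$\cD\cA=\cA\ox U^*$. Hence $\cD$ contains a finite dimensional subcomodule $V$
with $(\e\ox\id)(V)=U^*$. Choose also a finite dimensional subcomodule
$V'\subseteq\Gamma$ whose image in $\Gamma/\Gamma\cB^+$ has dimension at least
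$s$.

There is a $c$ with $(V'\cB_n)V\subseteq\cB_{n+c}$ for all $n$, where $V'\cB_n$
is formed in the bimodule $\Gamma$. Lemma \ref{le2} (i) with the sides
exchanged and Lemma \ref{le1} give
\[
s\dim\cB_n\leq\dim V'\cB_n\leq r\dim\cB_{n+c}.
\]
Now (\ref{growth}) implies $s\leq r$.
\end{proof}

For the 2-dimensional calculi on the nonexceptional quantum 2-spheres these
equalities were checked one by one in \cite{Her}. That paper also contains
calculi of right dimension 2 and left dimension 0 on an exceptional sphere, so
faithful flatness cannot be omitted.

\section{\rm DUALITY}
\label{dual}

\begin{theorem}
\label{th2}
Let $\cA$ be Auslander--Gorenstein and Cohen--Macaulay, let $\cB$ be a quantum
homogeneous space, and put $d=\GK\cA-\GK\ol\cA$. \\
(i) $\cB$ is Auslander--Gorenstein of injective dimension $d$. \\
(ii) $\cB$ has a resolution by finitely generated free bimodules, and
$\Ext^i_{\cB^e}(\cB,\cB^e)=0$ for $i\neq d$. The bimodule
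$\omega=\Ext^d_{\cB^e}(\cB,\cB^e)$ carries the structure of a finitely
generated left Hopf module and that of a finitely generated right Hopf
module. \\
(iii) $\cB$ is Artin--Schelter Gorenstein of dimension $d$, and
$\dim\ol\omega=1$.
\end{theorem}

\begin{proof}
(i) For a finitely generated left $\cB$-module $M$, flatness on both sides
gives
\begin{equation}
\label{base}
\Ext^i_\cB(M,\cB)\ox_\cB\cA\cong\Ext^i_\cB(M,\cA)
\cong\Ext^i_\cA(\cA\ox_\cB M,\cA),
\end{equation}
and similarly for right modules. By faithful flatness, induction preserves the
grade, and the Auslander condition passes from $\cA$ to $\cB$ in the usual way.

If $M\neq0$ is a finitely generated right module, then
$j(M)=\GK\cA-\GK(M\ox_\cB\cA)$. In particular $j(\dC)=d$. By Lemma \ref{le3}
(ii),
\begin{equation}
\label{grade}
j(M)\leq d,\qquad\mbox{and}\quad j(M)=d\ \mbox{ implies }\ \dim M<\infty.
\end{equation}
The same is true for left modules, with $d$ replaced by the grade $d'$ of the
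left module $\dC$. The nonzero right module $\Ext^{d'}_\cB(\dC,\cB)$ has grade
at least $d'$, so $d'\leq d$, and $d'=d$ by symmetry. For $i>d$ the module
$\Ext^i(M,\cB)$ has grade greater than $d$ and hence vanishes. This proves (i).

It also shows that, on either side, $\Ext^i(\dC,\cB)=0$ for $i\neq d$. By
(\ref{grade}), the right module $E=\Ext^d_\cB(\dC,\cB)$ and the left module
$E'=\Ext^d_{\cB\op}(\dC,\cB)$ are nonzero and finite dimensional.

\smallskip\noindent
(ii) We construct a colinear resolution (a), dualize it (b) and compute the
cohomology (c).

\smallskip\noindent
(a) Let $V$ be a finite dimensional comodule and $\Gamma$ a Hopf subbimodule
of $\cB\ox V\ox\cB$. Then $\ol\Gamma\subseteq V\ox\cB$ is a finitely generated
right $\cB$-module. Choose a finite dimensional subcomodule $V'$ of $\Gamma$
whose image generates it. By faithfulness, $\Gamma=\cB V'\cB$. Starting from
the multiplication $\cB\ox\cB\to\cB$, we thus obtain a resolution $P$ of $\cB$
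by Hopf bimodules $P_n=\cB\ox V_n\ox\cB$ with $\dim V_n<\infty$ and colinear
differential $\partial$.

\smallskip\noindent
(b) Let $v_i$ and $w_p$ be bases of $V_n$ and $V_{n+1}$, with coactions
$\sum_jc_{ij}\ox v_j$ and $\sum_rc'_{pr}\ox w_r$ and dual bases $v^i$ and
$w^p$. Write $\partial w_p=\sum_ix_{pi}\ox v_i\ox y_{pi}$, suppressing a
summation in $\cB\ox\cB$. Colinearity means
\begin{equation}
\label{colin}
\sum_rc'_{pr}\ox x_{rj}\ox y_{rj}
=\sum_ix_{pi(1)}\,c_{ij}\,y_{pi(1)}\ox x_{pi(2)}\ox y_{pi(2)}.
\end{equation}
The complex of bimodules $Q=\Hom_{\cB^e}(P,\cB^e)$ has the terms
$Q^n=\cB\ox V_n^*\ox\cB$ and the differential
$v^j\mapsto\sum_ry_{rj}\ox w^r\ox x_{rj}$. We equip $Q^n$ with the coaction
\[
y\ox v^j\ox x\mapsto
\sum_iy_{(1)}\,S^{-1}(c_{ij})\,S^{-2}(x_{(1)})\ox y_{(2)}\ox v^i\ox x_{(2)}.
\]
The map $a\ox x\ox y\mapsto
y_{(1)}S^{-1}(a)S^{-2}(x_{(1)})\ox y_{(2)}\ox x_{(2)}$ turns (\ref{colin}) into
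\[
\sum_ry_{rj(1)}\,S^{-1}(c'_{pr})\,S^{-2}(x_{rj(1)})\ox y_{rj(2)}\ox x_{rj(2)}
=\sum_iS^{-1}(c_{ij})\ox y_{pi}\ox x_{pi},
\]
which says that the differential of $Q$ is colinear. So $Q$ is a complex of
left Hopf modules. After composing the coaction with $S^2\ox\id$, it is a
complex of right Hopf modules.

\smallskip\noindent
(c) The resolution $P$ splits over $\cB$ on either side. For a finite
dimensional left module $Y$, the complex $P\ox_\cB Y$ is therefore a free
resolution of $Y$, and $\Hom_\cB(P\ox_\cB Y,\cB)=Y^*\ox_\cB Q$. Thus
\begin{equation}
\label{ext}
\Ext^i_\cB(Y,\cB)=H^i(Y^*\ox_\cB Q).
\end{equation}
For $Y=\dC$, exactness of $N\mapsto\ol N$ gives
$\ol{H^i(Q)}=\Ext^i_\cB(\dC,\cB)$. Hence $H^i(Q)=0$ for $i\neq d$ and
$\ol\omega=E$. In the same way $\omega\ox_\cB\dC=E'$. As $E$ and $E'$ are
finite dimensional, $\omega$ is finitely generated on both sides.

\smallskip\noindent
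(iii) Let $Y$ be as in (\ref{ext}), and embed $Y^*$ in $Z=Y^*\ox_\cB\cA$. By
(\ref{triv}), the natural map $Z\ox_\cB\omega\to H^d(Z\ox_\cB Q)$ is bijective,
both spaces being $Z\ox E$. So the map $Y^*\ox_\cB\omega\to Z\ox_\cB\omega$
factors through $H^d(Y^*\ox_\cB Q)$. By Lemma \ref{le2} (ii) and (\ref{ext}),
\[
\dim\Ext^d_\cB(Y,\cB)\geq\dim Y\,\dim E.
\]
Since $\cB$ is noetherian of finite injective dimension, ${\rm RHom}(-,\cB)$
is a duality between the bounded derived categories of finitely generated left
and right modules. Consequently $\Ext^d_\cB(E',\cB)\cong\dC$. Taking $Y=E'$ we
obtain $\dim E'\dim E\leq1$.
\end{proof}

\begin{theorem}
\label{th3}
Let $\cA$ be Auslander regular and Cohen--Macaulay, and let $\cB$, $d$ and
$\omega$ be as in Theorem \ref{th2}. \\
(i) The following conditions are equivalent: \\
$\/\quad$(a) $\cB$ is homologically smooth, \\
$\/\quad$(b) $\cB$ has finite global dimension, \\
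$\/\quad$(c) all left and all right Hopf modules are projective over $\cB$. \\
(ii) They are satisfied if $\cB$ is reductive or $\cA$ is pointed. If $\cA$ is
cosemisimple, they are satisfied only if $\cB$ is reductive. \\
(iii) If they are satisfied, then $\cB$ is Auslander regular of global
dimension $d$, the bimodule $\omega$ is invertible, and Hochschild cohomology
and homology are related by
\[
H^i(\cB,X)\cong H_{d-i}(\cB,\omega\ox_\cB X)
\]
for all $i$ and all bimodules $X$. If, moreover, $\cA$ is pointed or $\ol1$ is
the only grouplike element of $\ol\cA$, then $\cB$ is twisted Calabi--Yau.
\end{theorem}

\begin{proof}
(i) (a) implies (b), because a projective bimodule resolution of $\cB$ yields a
projective resolution of every module by tensoring.

Assume (b), and let $N\neq0$ be a finitely generated left Hopf module. By
(\ref{triv}), $\cA\ox_\cB N$ is free, so $\Ext^i_\cB(N,\cB)=0$ for $i>0$ by
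(\ref{base}). This group is nonzero when $i$ is the projective dimension of
$N$. Hence $N$ is projective. An arbitrary Hopf module has a continuous
ascending filtration whose factors are finitely generated Hopf modules, so it
is projective too. With the same argument on the right we get (c). This
implication is also contained in \cite{Sk} Theorem 8.6.

Assume (c). The Hopf algebra $\cA^e=\cA\ox\cA\op$ is faithfully flat over its
left coideal subalgebra $\cB^e$, and the associated quotient coalgebra is
$\ol\cA\ox(\cA/\cA\cB^+)$. Its simple comodules are tensor products of simple
comodules. By Takeuchi's Theorem, every Hopf module over $\cB^e$ has a
continuous ascending filtration with factors $L\ox L'$, where $L$ is a left and
$L'$ a right Hopf module over $\cB$. It is therefore projective over $\cB^e$.

For a $\cB^e$-module $X$, the space $\cA^e\ox X$ with the diagonal action and
the coaction on the first factor is such a Hopf module. The $\cA^e$-module
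$\dC$ has a projective resolution $F$ of finite length, namely the tensor
product of resolutions over $\cA$ and $\cA\op$. Then $F\ox X$ is a projective
resolution of $X$ of finite length. For $X=\cB$ this, together with Theorem
\ref{th2} (ii), gives (a).

\smallskip\noindent
(ii) It suffices to consider left Hopf modules. If $\cB$ is reductive, they
form a semisimple category, so each $N$ is a direct summand of $\cB\ox N$.

If $\cA$ is pointed, every nonzero Hopf module has a one-dimensional
subcomodule $V$. The Hopf module $\cB\ox V$ is simple, since
$\dim\ol{\cB\ox V}=1$. Thus $\cB V\cong\cB\ox V$, and by transfinite induction
all Hopf modules are free.

Now let $\cA$ be cosemisimple with normalized integral $h$, and assume (c). A
surjection of Hopf modules has a $\cB$-linear section $s$. The usual average
\[
m\mapsto h\bigl(S(m_{(1)})\,s(m_{(2)})_{(1)}\bigr)\,s(m_{(2)})_{(2)}
\]
is a colinear section. It is $\cB$-linear because
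$S(b_{(1)})\,b_{(2)}\ox b_{(3)}=1\ox b$. So the category of Hopf modules is
semisimple, and $\ol\cA$ is cosemisimple by Takeuchi's Theorem.

\smallskip\noindent
(iii) A finite global dimension equals the injective dimension, which is $d$.
By (c), $\omega$ is finitely generated and projective on both sides. Hence
$P\ox_\cB\omega$ is a resolution of $\omega$ by finitely generated projective
bimodules. With $\omega'=\Hom_{\cB\op}(\omega,\cB)$ we have
\[
\Hom_{\cB^e}(P\ox_\cB\omega,\cB^e)=\omega'\ox_\cB Q.
\]
The cycles, boundaries and cohomology of $Q$ are left Hopf modules, so $Q$
splits as a complex of left modules. Therefore
$\Ext^d_{\cB^e}(\omega,\cB^e)=\omega'\ox_\cB\omega$. On the other hand this
bimodule is $\cB$, by (a) and biduality for perfect complexes. By symmetry
$\omega$ has a tensor inverse on the other side as well, so it is invertible.

Van den Bergh's theorem \cite{VdB} states the asserted isomorphism for every
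homologically smooth algebra for which $\Ext^i_{\cB^e}(\cB,\cB^e)$ is zero for
$i\neq d$ and an invertible bimodule $\omega$ for $i=d$.

Under either of the additional assumptions, $\dim\ol\omega=1$ implies that
$\omega$ is a free left module with one generator $w$. Since $\omega$ is
invertible, $w\,b=\tau(b)\,w$ defines an automorphism $\tau$ of $\cB$.
\end{proof}

Part (ii) is a counterpart of Matsushima's theorem that a homogeneous space of
a reductive group is affine exactly if the stabilizer is reductive. The study
of $\omega$ by means of Hopf modules goes back to \cite{BZ} and \cite{Kr}. What
is added here is the proof that $E$ is finite dimensional and then
one-dimensional. The Artin--Schelter condition had been verified, using the
particular structure of the algebras, for the quantum 2-spheres \cite{Kr},
\cite{LSW}, for the coideal subalgebras of $U_q(\mathfrak g)$ containing the
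Cartan part \cite{LW2} and for the coideal subalgebras of connected Hopf
algebras of finite Gelfand--Kirillov dimension \cite{BGi}.

\section{\rm APPLICATIONS}
\label{appl}

The hypothesis of Theorem \ref{th2} holds for all finitely generated noetherian
Hopf algebras with a polynomial identity \cite{WZ}. That of Theorem \ref{th3}
holds for $U_q(\mathfrak g)$ with $\mathfrak g$ semisimple and $q$ generic
\cite{GL}. A pointed Hopf algebra is faithfully flat on both sides over each
coideal subalgebra whose grouplike elements form a group \cite{Ma}. Hence all
such coideal subalgebras of $U_q(\mathfrak g)$ are Auslander regular and
twisted Calabi--Yau.

From now on $\cA=\cO_q(G)$, where $G$ is a simply connected semisimple group
and $q$ is not a root of unity. This Hopf algebra is cosemisimple. We assume
that it is Auslander regular and Cohen--Macaulay. This is proved in \cite{GZ}
for transcendental $q$, and in \cite{LS} for all $q$ if $G=\SL(N)$.

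The quantum symmetric spaces of \cite{NS}, \cite{Di} are reductive quantum
homogeneous spaces by \cite{MS}. So are, for $q>0$, all coideal
$*$-subalgebras of the compact real form \cite{Ch}. A further class, see again
\cite{MS}, consists of the quantum flag manifolds
\[
\cO_q(G/L)=\{a\in\cA\mid a_{(1)}\ox\pi(a_{(2)})=a\ox1\}.
\]
Here $L$ is a standard Levi subgroup, $\pi:\cA\to\cO_q(L)$ is the restriction
to $U_q(\mathfrak l)$, and $\ol\cA=\cO_q(L)$.

\begin{theorem}
\label{th4}
Let $\cB$ be a quantum homogeneous space of $\cO_q(G)$. \\
(i) $\cB$ is Artin--Schelter Gorenstein. It is homologically smooth if and only
if it is reductive. \\
(ii) If $\cB$ is reductive, then it is finitely generated, Auslander regular
and Cohen--Macaulay, and it satisfies Poincar\'e duality in dimension
$d=\GK\cB$. If the simple comodules occur in $\cB$ with the same multiplicities
as their classical counterparts in $\cO(G/K)$, where $K$ is a reductive
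subgroup, then $d=\dim G/K$. \\
(iii) $\cO_q(G/L)$ is twisted Calabi--Yau of dimension $\dim G-\dim L$.
\end{theorem}

\begin{proof}
(i) follows from Theorems \ref{th2} and \ref{th3}.

\smallskip\noindent
(ii) Let $\cA_1$ be spanned by $1$ and the matrix coefficients
$u_1,\ldots,u_m$ of the fundamental modules. For suitably ordered weight bases
these satisfy relations
\[
u_iu_j=q_{ij}\,u_ju_i
+\sum_{s<j}\sum_t\,(\alpha^{st}_{ij}\,u_su_t+\beta^{st}_{ij}\,u_tu_s),
\qquad j<i,\quad q_{ij}\neq0,
\]
and every algebra with such generators is noetherian, see \cite{BGo} I.8.17 and
the proof of I.8.18. The relations are homogeneous, so the graded algebra
$\gr\cA$ of the filtration $(\cA_n)$ is noetherian. If we give $u_i$ the degree
$2^m-2^{m-i}$ instead, we get an equivalent filtration whose graded algebra is
generated by elements commuting up to scalars. The Hilbert--Serre argument then
shows that $\dim\ol\cA_n$ lies between two positive multiples of $n^\delta$,
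where $\delta=\GK\ol\cA$.

Finite generation follows by Hilbert's argument. The right $\ol\cA$-comodule
$\cA$ is semisimple, and $\cB$ is the isotypic component of $\ol1$. The
projection onto it is left $\cB$-linear and preserves each $\cA_n$. It induces
a left $\gr\cB$-linear retraction $R:\gr\cA\to\gr\cB$. Let $J$ be the part of
positive degree of $\gr\cB$, and let the homogeneous elements
$x_1,\ldots,x_l\in J$ generate the right ideal $J\gr\cA$. Every $x\in J$ has
the form $\sum_ix_iy_i=\sum_ix_iR(y_i)$. By induction on the degree, the $x_i$
generate $\gr\cB$. So $\cB$ is finitely generated, and Gelfand--Kirillov
dimensions over $\cB$ can be computed with the filtration $(\cB_n)$.

Let $M\neq0$ be a right module with a finite dimensional generating subspace
$M_0$. Lemma \ref{le3} (i) and (iii) give
\[
\dim M_0\cB_n\,\dim\ol\cA_n\leq\dim M_0\cA_{2n}
\leq\dim M_0\cB_{2cn}\,\dim\ol\cA_{2n}.
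\]
Hence $\GK(M\ox_\cB\cA)=\GK M+\delta$, that is, $j(M)+\GK M=d$. The same holds
for left modules, and $M=\cB$ gives $d=\GK\cB$. The remaining homological
assertions are contained in Theorem \ref{th3}.

Finally, $\cB_n$ is the sum of those isotypic components of $\cB$ whose types
occur in tensor products of at most $n$ fundamental modules. Under the
assumption on the multiplicities, $\dim\cB_n$ has its classical value. The
classical graded algebra is finitely generated by the same argument, so
$\GK\cB=\GK\cO(G/K)=\dim G/K$.

\smallskip\noindent
(iii) The multiplicities in $\cB=\cO_q(G/L)$ are determined by characters and
hence classical. By (ii) it remains to show that $\omega$ is free.

Restriction to the maximal torus grades every comodule by the weight lattice.
In particular $\cB$ is a graded algebra, and $\e|_\cB$ is homogeneous of weight
$0$. The grouplike elements of $\ol\cA$ correspond to the weights $g$
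orthogonal to the roots of $L$. Each of these is a difference of two dominant
ones. Let $\cE_g=\cA\,\Box_{\ol\cA}\,\dC_g\subseteq\cA$. This is a Hopf
bimodule, and $\ol{\cE_g}$ is the right module $\dC$, placed in weight $g$.
Multiplication $\cE_g\ox_\cB\cE_h\to\cE_{g+h}$ is bijective, as it is so after
applying $N\mapsto\ol N$. We show \\
(a) if $\psi$ is a homogeneous classical point, then the space
$\dC_\psi\ox_\cB\cE_g$, which is one-dimensional by Theorem \ref{th1}, has
weight $g$, and \\
(b) $\ol\omega$ has weight $0$.

\smallskip\noindent
(a) The algebra $\cB$ acts on $\dC_\psi\ox_\cB\cE_g$ by another homogeneous
classical point. So the $g$ for which (a) holds for all $\psi$ form a group,
and we may assume that $g$ is dominant. Let $V$ be the simple comodule of
highest weight $g$, with a basis $v_i$ of weights $\mu_i$, $\mu_1=g$, and
coaction $\sum_jc_{ij}\ox v_j$. The line $\dC v_1$ is a direct summand of $V$
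over $\ol\cA$. By Takeuchi's Theorem, $\cE_g$ is the image of the idempotent
endomorphism
\[
1\ox v_i\mapsto\sum_je_{ij}\ox v_j,\qquad e_{ij}=c_{i1}\,S(c_{1j}),
\]
of $\cB\ox V$. Thus $(\psi(e_{ij}))$ is an idempotent of rank one which
preserves the weights. Let $\mu$ be the weight of its image.

We have $\sum_iS^2(c_{i1})\,S(c_{1i})=1$ and
$S^2(c_{i1})=q^{\pm(2\rho,\,\mu_i-g)}c_{i1}$, where $2\rho$ is the sum of the
positive roots and the sign depends only on conventions. Hence
$\sum_iq^{\pm(2\rho,\,\mu_i-g)}e_{ii}=1$, and applying $\psi$ we find
$q^{(2\rho,\,g-\mu)}=1$. Since $g-\mu$ is a sum of positive roots and $q$ is
not a root of unity, $\mu=g$.

\smallskip\noindent
(b) The resolution $P$ is graded, and the coaction on $Q$ induces the dual
grading. So $\ol\omega=E$ and $\omega\ox_\cB\dC=E'$ as graded modules. If $g$
is the weight of $E$, then $\omega\cong\cE_g$ as left Hopf modules.

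The involution $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ is an algebra
automorphism and a coalgebra antiautomorphism of $U_q(\mathfrak g)$, and it
preserves $U_q(\mathfrak l)$. Its transpose is an antiautomorphism of $\cB$
which preserves $\e$ and changes the sign of the weights. Therefore $E'$ has
weight $-g$. Let $\psi$ be the homogeneous classical point by which $\cB$ acts
on $E'$. There is a graded surjection
$\dC_\psi\ox_\cB\omega\to\dC_\psi\ox_\cB E'=E'$, so $g=-g$ by (a). Hence $g=0$
and $\omega\cong\cB$ as left modules. As in Theorem \ref{th3} (iii), $\cB$ is
twisted Calabi--Yau.
\end{proof}

The condition on the multiplicities holds for the quantum symmetric spaces of
\cite{NS}, \cite{Di}. They are thus smooth of their classical dimension $d$,
whether or not they admit a $d$-dimensional calculus, and
$H_d(\cB,\omega^{-1})$ is the centre of $\cB$ and hence nonzero. The line
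bundle $\omega$ need not be trivial in general. Already the canonical bundle of
the quotient of $\SL(2)$ by the normalizer of a maximal torus has order two. We
have not determined $\omega$ for an arbitrary reductive quantum homogeneous
space, and we do not know whether Theorem \ref{th2} (iii) remains true, for a
suitable $d$, without the Cohen--Macaulay condition.

\def\refname{{\rm REFERENCES}}
\end{document}
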